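\documentclass[10pt]{amsart}
\usepackage[top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\Db}{D^{b}_{\mathrm{Coh}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On Rizzardo's existence theorems for Fourier-Mukai kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rizzardo attached to every exact functor $F:\Db(X)\to\Db(Y)$, for $X$ and $Y$ smooth projective varieties, a sequence of coherent sheaves on $X\times Y$ which recovers the cohomology of the kernel when $F$ is a Fourier-Mukai transform. She also showed that $F$ is such a transform if $X$ is a curve and the sequence reduces to a sum of skyscraper sheaves in one degree. We give short proofs of both theorems. The first follows from the graded Nakayama lemma and a dual basis. The second follows from a Yoneda argument, which works for $X$ of any dimension.
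\end{abstract}

\maketitle

\section{Introduction}

Fix two smooth projective varieties $X$ and $Y$ over an algebraically closed field $k$, and an exact functor
$$F:\Db(X)\to\Db(Y).$$
A kernel for $F$ is an object $E\in\Db(X\times Y)$ such that $F$ is isomorphic to the Fourier-Mukai transform
$$\Phi_{E}(-)=Rp_{2*}(E\stackrel{L}{\otimes}Lp_{1}^{*}(-)).$$

Fully faithful functors have kernels, by Orlov's theorem \cite{orlov} and the existence of adjoints \cite{generators}. Canonaco and Stellari weakened this hypothesis in \cite{twisted}. They also proved that the cohomology sheaves of a kernel depend only on the functor, although the kernel itself need not be unique \cite{nonunique}. Some functors have no kernel at all \cite{nonFM}, and this happens even when $X=\mathbb{P}^{1}$ \cite{octahedra}.

Rizzardo showed that the sheaves which ought to be the cohomology of the kernel exist for every $F$:

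\begin{theorem}[{\cite[Theorem 1.1]{rizzardo}}]\label{sheaves}
For every exact functor $F:\Db(X)\to\Db(Y)$ there are coherent sheaves $\sB^{i}$ on $X\times Y$, $i\in\Z$, only finitely many of them nonzero, and maps
$$\alpha^{i}_{\sE}:\sH^{i}(F(\sE))\to p_{2*}(\sB^{i}\otimes p_{1}^{*}\sE),$$
defined for all locally free sheaves $\sE$ of finite rank on $X$ and functorial in $\sE$, with the following property: for each $\sE$ there is an $n_{0}$ such that $\alpha^{i}_{\sE(n)}$ is an isomorphism for all $n\geq n_{0}$ and all $i$.

If $F\cong\Phi_{E}$, then $\sB^{i}\cong\sH^{i}(E)$ for all $i$.
\end{theorem}

In a special case these sheaves do give a kernel:

\begin{theorem}\label{kernel}
Suppose that $\sB^{i}=0$ for all $i$ other than some integer $r$, and that
$$\sB^{r}\cong\bigoplus_{j=1}^{t}k(x_{j})\boxtimes\sN_{j}$$
for closed points $x_{j}\in X$, not necessarily distinct, and coherent sheaves $\sN_{j}$ on $Y$. Then $F$ and $\Phi_{\sB^{r}[-r]}$ are isomorphic as exact functors.
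\end{theorem}

When $\dim X=1$ and each $\sN_{j}$ is a skyscraper sheaf $k(y_{j})$, this is \cite[Theorem 1.2]{rizzardo}. We have not found the more general statement in the literature.

Our aim is to simplify the proofs. The only earlier ones known to us are those of \cite{rizzardo}, to which \cite[Appendix A]{nonFM} also refers. There, Theorem \ref{sheaves} starts from Orlov's boundedness lemma. It then uses a descending induction on $i$, in which the finite generation of a graded module and a tensor product formula are proved alternately, each from the other. We keep Rizzardo's definition of $\sB^{i}$, but prove these two facts independently and for all $i$ at once (Lemmas \ref{finite} and \ref{tensor}). Neither boundedness nor an adjoint of $F$ is needed.

The larger saving is in Theorem \ref{kernel}. The original proof first compares two $\delta$-functors. It then chooses isomorphisms object by object, checks their compatibility with maps and triangles in an argument of eight steps, and extends them to complexes using that $\Coh(X)$ is hereditary. We instead write down a natural transformation on the whole derived category by one formula (Lemma \ref{yoneda}). It only remains to see that it is invertible, and this can be tested on high twists of vector bundles.

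The tools are standard. The Nakayama argument in Lemma \ref{finite} is familiar from finiteness theorems for cohomology operators; see \cite{gulliksen} and \cite[\S 2.2]{pollitz}. The map in Lemma \ref{tensor} is a graded form of the comparison map in the Eilenberg-Watts theorem; see \cite{nyman} for a version over schemes. Recovering $\sH^{i}(E)$ from the values of $\Phi_{E}$ on the sheaves $\Ol_{X}(n)$ is the idea of \cite[\S 4]{nonunique}. The functorial splitting of complexes over a field, which enters Lemma \ref{yoneda}, was used in \cite[\S 9]{scalar} to produce functors without kernels.

Section \ref{ss}, which is not needed for the two theorems, gives a quick derivation of Rizzardo's spectral sequence for curves.

\subsection*{Notation}
The projections from $X\times Y$ to $X$ and $Y$ are $p_{1}$ and $p_{2}$, and $\sG\boxtimes\sN=p_{1}^{*}\sG\otimes p_{2}^{*}\sN$. Sheaves are viewed as complexes in degree zero, and locally free sheaves have finite rank. A morphism of exact functors is a natural transformation compatible with shifts.

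As usual, exact functors are $k$-linear. This convention is implicit in \cite{rizzardo}; without it, complex conjugation on $X=Y=\operatorname{Spec}\mathbb{C}$ would contradict Theorem \ref{sheaves}.

We fix a very ample line bundle $\Ol_{X}(1)$ and let $S$ be the homogeneous coordinate ring of the corresponding embedding. Thus $S$ is generated by $S_{1}$, and $S_{n}=H^{0}(X,\Ol_{X}(n))$ for $n\gg0$. We put $S_{Y}=S\otimes_{k}\Ol_{Y}$, so that $X\times Y=\Proj S_{Y}$. For sheaves $\sG$ on $X$ and $\sK$ on $X\times Y$ we write $\Gamma_{*}(\sG)=\bigoplus_{n\in\Z}H^{0}(X,\sG(n))$ and $\sK(n)=\sK\otimes p_{1}^{*}\Ol_{X}(n)$.

\section{Constructing the cohomology sheaves}

A quasi-coherent $\Z$-graded $S_{Y}$-module $\sM$ has an associated sheaf $\widetilde{\sM}$ on $X\times Y$. For $0\neq\ell\in S_{1}$ and an affine open $V\subset Y$, its sections over $\{\ell\neq0\}\times V$ form the degree zero part of $\Gamma(V,\sM)[\ell^{-1}]$. This construction is exact, commutes with twists and tensor products, and depends only on the part of $\sM$ in high degrees. We recall Serre's theorems in their relative form.

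\begin{lemma}[{\cite[\S\S 3.2--3.4]{EGA2}, \cite[\S\S 2.2--2.3]{EGA3}}]\label{serre}\leavevmode
\begin{enumerate}
\item There are functorial maps $\sM_{n}\to p_{2*}(\widetilde{\sM}(n))$ for all $n\in\Z$. If $\sM_{\geq0}$ is finitely generated, locally on $Y$, then $\widetilde{\sM}$ is coherent and these maps are isomorphisms for $n\gg0$.
\item A coherent sheaf $\sK$ on $X\times Y$ is the sheaf associated to $\bigoplus_{n}p_{2*}(\sK(n))$. For $n\gg0$ we have $R^{a}p_{2*}(\sK(n))=0$ for all $a>0$.
\end{enumerate}
\end{lemma}

For a coherent sheaf $\sG$ on $X$, put
$$\sM^{i}(\sG)=\bigoplus_{n\in\Z}\sH^{i}(F(\sG(n))).$$
Applying $\sH^{i}\circ F$ to the twists of a morphism $g:\sG\to\sG'(m)$ gives a map $g_{*}:\sM^{i}(\sG)\to\sM^{i}(\sG')$ of degree $m$. The rule $g\mapsto g_{*}$ is $k$-linear and respects composition. Hence multiplication by elements of $S$ makes $\sM^{i}(\sG)$ a graded $S_{Y}$-module, and every $g_{*}$ is $S_{Y}$-linear. As in \cite{rizzardo}, we define
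$$\sB^{i}_{\sG}=\widetilde{\sM^{i}(\sG)},\qquad \sB^{i}=\sB^{i}_{\Ol_{X}}.$$

We will argue twice by induction on the dimension of the support, in the following way. Since $k$ is infinite, for each coherent $\sG\neq0$ there is an $\ell\in S_{1}$ which vanishes at none of the associated points of $\sG$. It gives an exact sequence
\begin{equation}\label{hyperplane}
0\to\sG(-1)\xrightarrow{\ \ell\ }\sG\to\sG'\to0,\qquad \dim\Supp\sG'<\dim\Supp\sG.
\end{equation}
Both inductions start from the zero sheaf, whose support has dimension $-1$.

\begin{lemma}\label{finite}
For every coherent sheaf $\sG$ on $X$, the $S_{Y}$-module $\bigoplus_{i}\sM^{i}(\sG)_{\geq0}$ is finitely generated over each affine open subset of $Y$. In particular, $\sM^{i}(\sG)_{\geq0}=0$ for all but finitely many $i$.
\end{lemma}

\begin{proof}
Choose a sequence \eqref{hyperplane} and an affine open $\operatorname{Spec}R\subset Y$. Let $P$ and $P'$ be the sections over it of the modules in question for $\sG$ and $\sG'$, graded by the twist $n$. By induction, $P'$ is finitely generated over the noetherian ring $S\otimes_{k}R$. Since $F$ is exact, the sequences
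$$P_{n-1}\xrightarrow{\ \ell\ }P_{n}\to P'_{n}\qquad(n\geq1)$$
are exact. So $(P/\ell P)_{\geq1}$ is a submodule of $P'$, and is finitely generated. Also $P_{0}$ is a finite $R$-module, because $F(\sG)$ has bounded coherent cohomology. Thus $P/\ell P$ has finitely many homogeneous generators, and their lifts generate $P$ by induction on the degree. The last assertion follows by taking a finite affine cover of $Y$.
\end{proof}

To compare $\sB^{i}_{\sG}$ with $\sB^{i}$, regard a section $e$ of $\sG(n)$ as a morphism $\Ol_{X}\to\sG(n)$, and consider
$$\mu:\sM^{i}(\Ol_{X})\otimes_{S}\Gamma_{*}(\sG)\to\sM^{i}(\sG),\qquad u\otimes e\mapsto e_{*}u.$$
On associated sheaves this is a map $\mu^{i}_{\sG}:\sB^{i}\otimes p_{1}^{*}\sG\to\sB^{i}_{\sG}$, functorial in $\sG$.

\begin{lemma}\label{tensor}
If $\sE$ is locally free, then $\mu^{i}_{\sE}$ is an isomorphism.
\end{lemma}

\begin{proof}
It suffices to show that $\mu$ becomes invertible after inverting any nonzero $\ell\in S_{1}$. On the dense affine open $\{\ell\neq0\}$ the sheaf $\sE$ is a projective module, so it has a finite dual basis. Clearing denominators, we get an $m\geq 0$ and finitely many morphisms $e_{j}:\Ol_{X}\to\sE(m)$ and $f_{j}:\sE\to\Ol_{X}(m)$ such that
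$$\sum_{j}e_{j}f_{j}=\ell^{2m}:\sE\to\sE(2m).$$
For a section $v$ of $\sM^{i}(\sE)$ put $\nu(v)=\sum_{j}f_{j*}v\otimes e_{j}$. Then $\mu\nu=\ell^{2m}$. If $e\in\Gamma_{*}(\sE)$ is homogeneous of high degree, then $f_{j}e\in S$, and so
$$\nu\mu(u\otimes e)=\sum_{j}(f_{j}e)u\otimes e_{j}=u\otimes\sum_{j}(f_{j}e)e_{j}=\ell^{2m}(u\otimes e).$$
Once $\ell$ is inverted, such tensors generate the source of $\mu$. Hence $\ell^{-2m}\nu$ is the required inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sheaves}]
By Lemmas \ref{finite} and \ref{serre}(1), the $\sB^{i}$ are coherent and almost all zero. For each coherent $\sG$ such that $\mu^{i}_{\sG}$ is invertible, define
\begin{equation}\label{alpha}
\alpha^{i}_{\sG}:\ \sH^{i}(F(\sG))=\sM^{i}(\sG)_{0}\longrightarrow p_{2*}\sB^{i}_{\sG}\xrightarrow{\ (p_{2*}\mu^{i}_{\sG})^{-1}\ }p_{2*}(\sB^{i}\otimes p_{1}^{*}\sG).
\end{equation}
This is functorial in $\sG$, and by Lemma \ref{tensor} it applies to all locally free sheaves. For $\sG=\sE(n)$, the first arrow is the map of Lemma \ref{serre}(1) in degree $n$ for the module $\sM^{i}(\sE)$. By Lemma \ref{finite} it is an isomorphism for $n\gg0$. One bound serves for all $i$, since almost all the modules $\sM^{i}(\sE)_{\geq0}$ vanish.

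Suppose next that $\sK$ is coherent and that $\sH^{i}(F(\Ol_{X}(n)))\cong p_{2*}(\sK(n))$ for $n\gg0$, compatibly with multiplication by $S$. Then $\sK\cong\sB^{i}$ by Lemma \ref{serre}(2). In particular, the first part of the theorem determines the $\sB^{i}$ up to isomorphism. If $F\cong\Phi_{E}$ we may take $\sK=\sH^{i}(E)$, because the spectral sequence
$$R^{a}p_{2*}(\sH^{b}(E)(n))\Rightarrow\sH^{a+b}(\Phi_{E}(\Ol_{X}(n)))$$
is functorial in $\Ol_{X}(n)$ and is concentrated in $a=0$ for $n\gg0$.
\end{proof}

\section{A case in which the kernel exists}

We prove Theorem \ref{kernel} by lifting $\alpha^{r}$ to a morphism of exact functors. First we extend $\alpha^{r}$ to all coherent sheaves; compare \cite[Proposition 2.3]{rizzardo}. After composing $F$ with a shift, we may assume that $r=0$.

\begin{lemma}\label{top}
Suppose that $\sB^{i}=0$ for $i>0$. Then \eqref{alpha} defines $\alpha^{0}_{\sG}$ for every coherent sheaf $\sG$. Moreover, $\sH^{i}(F(k(x)))=0$ for all $i>0$ and all closed points $x\in X$.
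\end{lemma}

\begin{proof}
A short exact sequence of coherent sheaves gives a long exact sequence of the modules $\sM^{i}(-)$, whose connecting maps are $S_{Y}$-linear by naturality. It therefore gives a long exact sequence of the sheaves $\sB^{i}_{(-)}$.

If $\sG$ is locally free, then $\sB^{i}_{\sG}=0$ for all $i>0$ by Lemma \ref{tensor}. The same follows for every coherent $\sG$ by induction on the length of a finite locally free resolution, which exists since $X$ is smooth and projective. Thus $\sG\mapsto\sB^{0}_{\sG}$ is right exact. Applying Lemma \ref{tensor} to a locally free presentation of $\sG$ shows that $\mu^{0}_{\sG}$ is invertible.

Finally, $k(x)(n)\cong k(x)$ for all $n$. Taking $n\gg0$ and using Lemmas \ref{finite} and \ref{serre}(1), we get $\sH^{i}(F(k(x)))\cong p_{2*}(\sB^{i}_{k(x)}(n))=0$ for $i>0$.
\end{proof}

The next lemma is the main step. The transform with kernel $k(x)\boxtimes\sN$ is built from the dual of a representable functor, so Yoneda's argument produces maps into it.

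\begin{lemma}\label{yoneda}
Let $x\in X$ be a closed point such that $\sH^{i}(F(k(x)))=0$ for $i>0$. Let $\sN\in\Coh(Y)$ and $\Phi=\Phi_{k(x)\boxtimes\sN}$. Then every natural transformation $\alpha:\sH^{0}\circ F\to\sH^{0}\circ\Phi$ of functors on $\Coh(X)$ is induced by a morphism of exact functors $\eta:F\to\Phi$ on $\Db(X)$.
\end{lemma}

\begin{proof}
Let $\iota:\operatorname{Spec}k\to X$ be the inclusion of $x$. The projection formula gives $\Phi(C)=L\iota^{*}C\otimes_{k}\sN$ for $C\in\Db(X)$. Put $\Psi=\sH^{0}\circ\Phi$. By adjunction,
$$\Psi(C)=H^{0}(L\iota^{*}C)\otimes_{k}\sN=\Hom(C,k(x))^{\vee}\otimes_{k}\sN,$$
and in particular $\Psi(k(x))=\sN$. Since $\Hom(C,k(x))$ has finite dimension, for each $A\in\Db(Y)$ we obtain a bijection
\begin{equation}\label{universal}
\Hom(A,\Psi(C))\xrightarrow{\ \cong\ }\Hom_{k}\bigl(\Hom(C,k(x)),\Hom(A,\sN)\bigr),\qquad \varphi\mapsto\bigl(c\mapsto\Psi(c)\circ\varphi\bigr).
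\end{equation}

The hypothesis on $x$ provides the truncation map which is the first arrow of
$$\theta:F(k(x))\to\sH^{0}(F(k(x)))\xrightarrow{\ \alpha_{k(x)}\ }\sN.$$
By \eqref{universal}, for each $C\in\Db(X)$ there is a unique $\psi_{C}:F(C)\to\Psi(C)$ such that
\begin{equation}\label{formula}
\Psi(c)\circ\psi_{C}=\theta\circ F(c)\qquad\text{for all }c:C\to k(x).
\end{equation}
These maps are natural in $C$. Indeed, given $g:C'\to C$, both $\psi_{C}\circ F(g)$ and $\Psi(g)\circ\psi_{C'}$ become $\theta\circ F(cg)$ when composed with any $\Psi(c)$, so they are equal by \eqref{universal}. If $C=\sG$ is a sheaf, then \eqref{formula} and the naturality of $\alpha$ give
$$\Psi(c)\circ\sH^{0}(\psi_{\sG})=\alpha_{k(x)}\circ\sH^{0}(F(c))=\Psi(c)\circ\alpha_{\sG}$$
for all $c$, so $\sH^{0}(\psi_{\sG})=\alpha_{\sG}$.

To pass from $\Psi$ to $\Phi$, recall that taking cohomology identifies $\Db(\operatorname{Spec}k)$, together with its shift, with the category of finite-dimensional graded vector spaces. Applied to $L\iota^{*}C$, this gives a finite decomposition
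$$\Phi(C)\cong\bigoplus_{i}\Psi(C[i])[-i],$$
natural in $C$ and compatible with shifts. Let $\eta_{C}:F(C)\to\Phi(C)$ be the map with components
$$F(C)\cong F(C[i])[-i]\xrightarrow{\ \psi_{C[i]}[-i]\ }\Psi(C[i])[-i].$$
Then $\eta$ is natural because $\psi$ is. It is compatible with shifts because the $i$-th component of $\eta_{C[1]}$ is the shift of the $(i+1)$-st component of $\eta_{C}$. Only the summand $i=0$ contributes to $\sH^{0}$, so $\sH^{0}(\eta_{\sG})=\sH^{0}(\psi_{\sG})=\alpha_{\sG}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Recall that $r=0$, and put $\Phi=\Phi_{\sB^{0}}\cong\bigoplus_{j}\Phi_{k(x_{j})\boxtimes\sN_{j}}$. The support of $\sB^{0}$ is finite over $Y$, so
$$\sH^{0}(\Phi(\sG))=p_{2*}(\sB^{0}\otimes p_{1}^{*}\sG)$$
for every coherent sheaf $\sG$. By Lemma \ref{top}, $\alpha^{0}$ is therefore a natural transformation $\sH^{0}\circ F\to\sH^{0}\circ\Phi$ on $\Coh(X)$, and Lemma \ref{yoneda} applies to each of its $t$ components. We obtain a morphism of exact functors $\eta:F\to\Phi$ which induces $\alpha^{0}$.

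It remains to show that $\eta$ is invertible. If it is invertible on two vertices of a distinguished triangle, then it is invertible on the third. Let $\sE$ be locally free and $n\gg0$. The complex $\Phi(\sE(n))$ is concentrated in degree zero. By Theorem \ref{sheaves}, so is $F(\sE(n))$, and $\sH^{0}(\eta_{\sE(n)})=\alpha^{0}_{\sE(n)}$ is an isomorphism. Hence $\eta_{\sE(n)}$ is invertible. Using a finite locally free resolution, we see that for every coherent $\sG$ the map $\eta_{\sG(n)}$ is invertible for $n\gg0$.

We claim that $\eta_{\sG(n)}$ is invertible for all $n$. In the sequence \eqref{hyperplane}, we may assume this for $\sG'$ by induction on the dimension of the support. Then $\eta_{\sG(n-1)}$ is invertible whenever $\eta_{\sG(n)}$ is, which proves the claim. Since coherent sheaves generate $\Db(X)$ as a triangulated category, $\eta$ is an isomorphism.
\end{proof}

\section{The spectral sequence on a curve}\label{ss}

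When $X$ is a curve, \cite[Proposition 4.2]{rizzardo} gives a spectral sequence
$$R^{a}p_{2*}(\sB^{b}\otimes p_{1}^{*}\sE)\Rightarrow\sH^{a+b}(F(\sE)).$$
It has only two columns, so it amounts to the following statement.

\begin{proposition}
If $\dim X=1$ and $\sE$ is locally free, then for every $i$ there is an exact sequence
$$0\to R^{1}p_{2*}(\sB^{i-1}\otimes p_{1}^{*}\sE)\to\sH^{i}(F(\sE))\xrightarrow{\ \alpha^{i}_{\sE}\ }p_{2*}(\sB^{i}\otimes p_{1}^{*}\sE)\to0.$$
\end{proposition}

\begin{proof}
Choose two elements of $S_{1}$ with no common zero on $X$. Their $m$-th powers give an exact Koszul complex
$$0\to\sE\to\sE(m)^{\oplus2}\xrightarrow{\ d\ }\sE(2m)\to0.$$
Writing $d^{i}=\sH^{i}(F(d))$, we get exact sequences
$$0\to\coker d^{i-1}\to\sH^{i}(F(\sE))\to\ker d^{i}\to0.$$
The Koszul complex is locally split, so it stays exact under $\sB^{i}\otimes p_{1}^{*}(-)$. Push the resulting sequence forward to $Y$ and take $m\gg0$. Theorem \ref{sheaves} and Lemma \ref{serre}(2) then identify $\ker d^{i}$ with $p_{2*}(\sB^{i}\otimes p_{1}^{*}\sE)$ and $\coker d^{i}$ with $R^{1}p_{2*}(\sB^{i}\otimes p_{1}^{*}\sE)$, for all $i$.
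\end{proof}

\end{document}
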